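# Exact Solution of the Tube Model for Randomly Crosslinked Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-affine tube model of rubber elasticity on randomly crosslinked networks, without replacing the crosslinks by an effective potential. The first part extends the formal solution of Mergell and Everaers to tubes of non-uniform strength. It also shows that, in a uniform tube, a network of long strands has the modulus $G_e+G_{ph}/2$ whatever its connectivity, where $G_e$ and $G_{ph}$ are the entanglement and phantom moduli. In the second part we average exactly over connectivity, strand lengths and local tube strength. The stress at every strain follows from one ordinary differential equation. For a uniform tube and three- or four-functional junctions, we prove that the shear modulus lies between $G_0=G_{ph}(1+w)^2/4w$ and $1.05\,G_0$, where $w^2=1+16G_e^2/G_{ph}^2$. The same accuracy holds along the whole uniaxial stress-strain curve. Both the additive rule and the double tube formula fall outside these bounds in the crossover region.

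## I. Introduction

The chains in a piece of rubber are localized by crosslinks and by entanglements. The phantom model [1] retains only the crosslinks and gives a modulus $G_{ph}$ proportional to the cycle rank of the network. Edwards' tube model [2] represents the entanglements by a harmonic confining potential. If this potential deforms affinely [3,4], a long chain acquires a modulus $G_e$ and softens under elongation.

A theory of rubber has to combine the two effects. The non-affine tube and slip-tube theories [4,5] add their stresses. Mergell and Everaers [6], building on the constrained mode model [7], showed that the entanglement contribution depends on the connectivity. They expressed it through the spectrum of the Kirchhoff matrix, assuming a tube of uniform strength. As this spectrum was not available for random networks, they replaced the crosslinks by a second, strain-independent tube of the Warner-Edwards type [8]. The resulting double tube model predicts

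$$G_{DT}=\frac{G_{ph}^2+2G_e^2}{\sqrt{G_{ph}^2+4G_e^2}}. \tag{1}$$

It has since been compared with simulations [9,10], and it is the only non-additive theory among the six examined by Gula et al. [10]. Lang [11] has discussed how junction fluctuations affect the modulus of entangled networks, although we have not been able to compare our results with that work in detail. We know of no exact evaluation of the tube model on a randomly crosslinked network, and of no approximation to it with a proven error.

Exact methods do exist for each kind of disorder separately. Unentangled random networks have been treated by resistor recursions [12,13], by replica field theory [14] and by the cavity method [15]. A single chain in a random potential can be treated by the Riccati method of Frisch and Lloyd [16].

In the present paper we combine these methods. Section II contains results valid for any connectivity. Section III carries out the disorder averages for randomly crosslinked networks, including the fluctuations of the tube strength left open in Ref. [6]. The main results are the exact solution, eqs 13 and 14, and the closed form with its error bound, eqs 24 and 28.

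## II. Non-uniform confinement in networks of arbitrary connectivity

### A. The Hamiltonian

We set $k_BT$ and the spring constant of a bond equal to one. Free energies and moduli are given per monomer, that is, in units of $\rho k_BT$. The Cartesian directions decouple, so we consider one principal direction with stretch $\lambda$ and write $s=\lambda^{-2}$.

Take a connected network of $M$ nodes and $N$ bonds, with incidence matrix $B$ and Kirchhoff matrix $K=B^tB$. As usual, crosslinking is assumed to preserve the chain statistics of the melt. The bond vectors $b$ at preparation are thus independent Gaussians of unit variance.

Node $i$ is tied to an anchor by a spring of strength $l_i\ge0$, and $L=\mathrm{diag}(l_i)\neq0$. For $l_i>0$, the anchor is offset from the node at preparation by an independent Gaussian $\eta_i$ of variance $1/l_i$. Under strain the anchors move affinely and $l_i$ becomes $sl_i$. If $u$ denotes the displacements from the affinely transformed preparation state, then

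$$\mathcal H=\tfrac12|\lambda b+Bu|^2+\tfrac12\sum_i sl_i(u_i-\lambda\eta_i)^2 . \tag{2}$$

For equal $l_i$ this is Model B of Ref. [6]. In general $K$ and $L$ do not commute.

### B. Solution and average over the anchors

Write $\mathcal H=\frac12|d+Au|^2$, with

$$d=\begin{pmatrix}\lambda b\\-L^{1/2}\eta\end{pmatrix},\qquad A=\begin{pmatrix}B\\(sL)^{1/2}\end{pmatrix},$$

where the lower blocks have one row per anchor. Let $\Pi=A(K+sL)^{-1}A^t$ be the projector onto the range of $A$. Integration over $u$ gives the free energy $\frac12\ln\det(K+sL)+\frac12d^t(1-\Pi)d$, up to a constant. Define

$$\gamma=(K+sL)^{-1}sL,\qquad P(s)=\frac1N\,\mathrm{tr}\,\gamma .$$

The anchor block of $\Pi$ has trace $NP$, and the bond block has trace $M-NP$. The corresponding components of $d$ have variances $1$ and $\lambda^2$. The quenched free energy per monomer is therefore

$$F=\tfrac12\Big\{\lambda^2G_{ph}+(\lambda^2-1)P+\tfrac1N\ln\det(K+sL)\Big\}+\text{const},$$

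with $G_{ph}=(N-M)/N$. Using $\lambda\partial_\lambda=-2s\partial_s$ and $s\partial_s\gamma=\gamma-\gamma^2$, we obtain $\lambda\partial_\lambda F=G_{ph}+(\lambda^2-1)G(\lambda)$, where

$$G(\lambda)=G_{ph}+g,\qquad g=P-s\,\partial_sP=\frac1N\,\mathrm{tr}\,\gamma^2 . \tag{3}$$

The shear modulus is $G(1)$. The normal tension in a volume-conserving uniaxial deformation is

$$\sigma_T=(\lambda^2-1)\,G(\lambda)+(1-\lambda^{-1})\,G(\lambda^{-1/2}). \tag{4}$$

Internal distances follow in the same way. The vector $d+Au$ has thermal mean $(1-\Pi)d$ and thermal covariance $\Pi$. If $\Pi_b$ is the bond block of $\Pi$, the deformed bond vectors have the total covariance $\lambda^2(1-\Pi_b)^2+2\Pi_b-\Pi_b^2$. Since $-s\partial_s\Pi_b=\Pi_b-\Pi_b^2$, a path of $n$ distinct bonds from $i$ to $j$ has

$$\langle r_{ij}^2\rangle=\lambda^2n-(\lambda^2-1)(1-s\partial_s)R_{ij}. \tag{5}$$

Here $R_{ij}=\Gamma_{ii}+\Gamma_{jj}-2\Gamma_{ij}$, and $\Gamma=(K+sL)^{-1}$ is the thermal covariance of the nodes.

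From now on we use the continuous chain limit of eqs 3–5, as in the second part of Ref. [6]. On each strand $K$ becomes $-\partial_x^2$, with continuity and force balance at the junctions. The springs become a measure $\Lambda(dx)$, and $NP=\int\Gamma(x,x)\,s\Lambda(dx)$. For $N_s$ strands and $N_j$ junctions, counting free ends as junctions, $G_{ph}=(N_s-N_j)/N$. The mean strand length is denoted by $N_c$.

### C. Long strands in a uniform tube

For a uniform tube, $\Lambda(dx)=l\,dx$, put $\kappa=\sqrt{sl}$. Then $Ng=\sum_p\kappa^4/(k_p+\kappa^2)^2$, where the $k_p$ are the eigenvalues of $K$. An infinite linear chain has $g=\kappa/4$, so

$$G_e=\sqrt l/4,\qquad \kappa=4G_e/\lambda . \tag{6}$$

For a network we use the known spectral determinant of a metric graph [17]. It states that $\mathrm{tr}\,(K+\kappa^2)^{-1}=\partial D/\partial\kappa^2$, with

$$D=\kappa N-(N_s-N_j)\ln\kappa+\Omega,\qquad \Omega=\mathrm{tr}\ln(1-Se^{-\kappa\hat\ell}). \tag{7}$$

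The matrices act on the $2N_s$ oriented strands. The matrix $S$ is orthogonal and independent of $\kappa$, and $\hat\ell$ is the diagonal matrix of strand lengths. Since $Ng=-\frac14(\kappa^2\partial_\kappa^2-\kappa\partial_\kappa)D$,

$$\Delta\equiv Ng-\frac{\kappa N}4+\frac{N_s-N_j}2=-\tfrac14(\kappa^2\Omega''-\kappa\Omega').$$

Fix $\tau\ge2$ and suppose first that no strand is shorter than $\tau/\kappa$. On the complex disc of radius $\kappa/\tau$ around $\kappa$, the matrix $Se^{-\kappa\hat\ell}$ has norm at most $e^{1-\tau}$. Hence

$$|\Omega|\le \frac{2N_se^{1-\tau}}{1-e^{-1}}<9N_se^{-\tau}$$

on this disc, and Cauchy's estimates give $|\Delta|\le6N_s\tau^2e^{-\tau}$.

Shorter strands can be detached beforehand. Detaching one end removes one linear constraint. By eigenvalue interlacing this raises $Ng$ by an amount between 0 and 1. It also raises $N_j$ by one, so $\Delta$ changes by at most $1/2$. A free strand of length $\ell$ has $k_p=(\pi p/\ell)^2$ with $p\ge0$, and comparing its mode sum with the integral gives $|\Delta|\le1/2$. Each short strand thus accounts for at most $3/2$.

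If $\epsilon(\tau)$ is the fraction of strands shorter than $\tau/\kappa$, we conclude that

$$\left|G(\lambda)-\frac{G_e}\lambda-\frac{G_{ph}}2\right|\le\frac1{N_c}\left(\tfrac32\,\epsilon(\tau)+6\tau^2e^{-\tau}\right). \tag{8}$$

### D. Discussion

The right-hand side of eq 8 is $o(1/N_c)$ whenever all but a vanishing fraction of the strands become long compared with $1/\kappa$. A Langley plot of $G$ against $G_{ph}$ therefore starts with slope $1/2$. The additive rule gives slope one, and eq 1 gives slope zero.

The estimate of $g$ holds for networks with arbitrary loops. Short loops can violate the assumed statistics of $b$ [13], but this alters only the phantom term in eq 3.

## III. Randomly crosslinked networks

We use the standard mean-field ensemble of vulcanization. Strand lengths are independent and exponentially distributed with mean $N_c=1/c$. Strand ends are assigned to the junctions uniformly at random. A fraction $\omega_f$ of the ends belongs to junctions of functionality $f$, with $3\le f\le f_{max}$. Random crosslinking of very long chains corresponds to $\omega_4=1$. We write

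$$h(\varphi)=\sum_f\omega_f\varphi^{f-1},\qquad G_{ph}=c\sum_f\omega_f\Big(1-\frac2f\Big). \tag{9}$$

As $N_s\to\infty$, any fixed number of generations around a randomly chosen strand converges in distribution to a tree. Its junctions have independent functionalities with probabilities $\omega_f$ [18].

The tube may also be random. The confinement is independent on disjoint pieces of chain, and its total strength $\Lambda_n$ on a piece of length $n$ obeys

$$\langle e^{-t\Lambda_n}\rangle=e^{-n\Psi(t)},\qquad \Psi(t)=lt+\int(1-e^{-at})\,\nu(da). \tag{10}$$

This describes a uniform part $l$ together with randomly placed springs of strength $a$ and density $\nu(da)$. We assume $0<\Psi'(0)<\infty$.

### A. Exact disorder averages

**The branch recursion.** Cut the tree at a point of a strand, and let $Y$ be the spring constant of one of the two branches as seen from the cut. Moving the cut so as to lengthen the branch adds chain in series and confinement in parallel:

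$$dY=-Y^2dx+s\,d\Lambda . \tag{11}$$

The initial value $Z$, at the junction where the strand begins, is the sum of $f-1$ independent branch constants.

By eqs 10 and 11, the transform $\langle e^{-tY}\rangle$ evolves in $x$ under the operator $t\partial_t^2-\Psi(st)$. We average this evolution equation over the strand length with weight $ce^{-cx}$ and integrate by parts. The transform $\varphi_m$ for a branch of $m$ generations then satisfies

$$t\varphi_{m+1}''=\big(\Psi(st)+c\big)\varphi_{m+1}-c\,h(\varphi_m),\qquad\varphi_{m+1}(0)=1 . \tag{12}$$

The last generation can be left free ($\varphi_0=1$) or clamped ($\varphi_0=0$). The spring constant increases with $m$ in the first case and decreases in the second, with limits $Y^-\le Y^+$. For $t>0$, both $e^{-tY}$ and $Y^2e^{-tY}$ are bounded and continuous on $0\le Y\le\infty$. The transforms of both limits therefore solve

$$\boxed{\;t\varphi''=\Psi(st)\,\varphi+\frac{\varphi-h(\varphi)}{N_c},\qquad\varphi(0)=1,\quad0\le\varphi\le1 .\;} \tag{13}$$

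An infinite branch almost surely carries some confinement. Thus $Y^\pm>0$ and $\varphi(\infty)=0$.

We also need $\langle Y\rangle<\infty$. For a strand of length $\ell$ and total confinement $\Lambda_\ell$, a linear trial displacement gives $Y\le\min(Z,1/\ell)+s\Lambda_\ell$. Bounding the minimum by $1/\ell$ shows that $\langle Y^{1/2}\rangle$, and hence $\langle Z^{1/2}\rangle$, is finite. Bounding it by $(Z/\ell)^{1/2}$, with $Z$ independent of $\ell$, then gives the claim.

**The trace.** The distances from a randomly chosen monomer to the two adjacent junctions are independent exponentials. The monomer therefore sees two independent branches $Y_1$ and $Y_2$. Its mean square fluctuation is $1/(Y_1+Y_2)$, or $1/(sa+Y_1+Y_2)$ if it carries a spring $a$. The springs form a Poisson process, so conditioning on one of them does not affect the others. It follows that

$$P=\Big\langle\frac{sl}{Y_1+Y_2}\Big\rangle+\int\nu(da)\Big\langle\frac{sa}{sa+Y_1+Y_2}\Big\rangle .$$

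Writing each denominator as a Laplace integral gives

$$\boxed{\;P(s)=\int_0^\infty s\,\Psi'(st)\,\varphi(t)^2\,dt .\;} \tag{14}$$

This is finite, because a strand contributes at most $1+s\ell\Lambda_\ell$ to $\mathrm{tr}\,\gamma$. Indeed, cutting the strand free can only increase its contribution. Clamping one end then lowers the contribution by at most one and leaves $\Gamma(x,x)\le\ell$.

**Uniqueness.** Multiply eq 13 by $-2\varphi'$ and integrate. Both $\varphi^2$ and $\varphi'^2$ decrease to zero, so the integrations by parts amount to exchanging positive integrals. Since $2c\int_0^1(\varphi-h)\,d\varphi=G_{ph}$, we find

$$\int_0^\infty\varphi'^2dt=\Big\langle\frac{Y_1Y_2}{Y_1+Y_2}\Big\rangle=P+G_{ph}. \tag{15}$$

This sum rule is a version of Foster's theorem for resistor networks [19]. The middle expression increases strictly with $Y$, while $P$ decreases. Both $Y^-$ and $Y^+\ge Y^-$ satisfy eq 15, so $Y^-=Y^+$ almost surely.

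The recursion in eq 12 preserves order. If two inputs are ordered, the smaller-input solution minus the larger-input solution is a bounded function $\delta$ with $\delta(0)=0$ and $t\delta''\ge(\Psi+c)\delta$. If $\delta$ became positive, it would be convex from there on and grow without bound. Every solution of eq 13 therefore lies between the clamped and the free iterates. As these have the same limit, the solution is unique.

**The thermodynamic limit.** In a finite network, the contribution of a strand to $\mathrm{tr}\,\gamma$ lies between the values obtained by clamping and by cutting the network $m$ generations away. All these values are dominated by the integrable quantity $1+s\ell\Lambda_\ell$. Letting first $N_s$ and then $m$ tend to infinity shows that the ensemble average of $P$ converges to eq 14. The eigenvalues of $\gamma$ lie in $[0,1]$, which gives $|s^2\partial_s^2P|\le2P$. Hence $\partial_sP$ converges as well.

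Eqs 13 and 14, inserted into eqs 3 and 4, thus give the exact stress of the infinite network. The iteration of eq 12 brackets $\varphi$ from both sides. For four-functional crosslinks in a uniform tube, the solution reads

$$\varphi''=\kappa^2\varphi+\frac{\varphi-\varphi^3}{N_c\,t},\qquad G(\lambda)=G_{ph}-\kappa^4\frac{\partial}{\partial\kappa^2}\int_0^\infty\varphi^2dt . \tag{16}$$

Without crosslinks, eq 13 reduces to the Frisch-Lloyd equation [16]. Without the tube, a cubic equation of this type occurs in the replica theory of Panyukov and Rabin [14].

### B. The uniform tube: a lower bound in closed form

Let $\Psi(st)=\kappa^2t$, so that $P=\kappa^2\int\varphi^2dt$. Eq 13 becomes

$$\varphi''=(\kappa^2+V)\varphi,\qquad V=\frac\beta t,\qquad\beta=c\sum_f\omega_f(1-\varphi^{f-2}). \tag{17}$$

The modulus involves the derivative of $\varphi$ with respect to $\kappa$. We control it by comparison with the response of $\varphi$ to a rescaling of $t$. Define

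$$\psi=-\kappa^2\frac{\partial\varphi}{\partial\kappa^2},\qquad\chi=-t\varphi'=\langle tYe^{-tY}\rangle,\qquad\theta=\frac\psi\chi .$$

The constant $Y$ is a limit of minima of quadratic energies, each affine in $\kappa^2$. It is therefore positive, increasing and concave in $\kappa^2$, and its right derivative obeys $0\le\kappa^2\partial Y/\partial\kappa^2\le Y$. This justifies differentiation under the averages and integrals. It also gives $0\le\theta\le1$ and $|\psi'|,|\chi'|\le\langle Y\rangle$.

Let $H=-\partial_t^2+\kappa^2+c\,(1-h'(\varphi))/t$. Differentiating eq 13 with respect to $\kappa^2$ and to $t$ yields

$$H\psi=\kappa^2\varphi,\qquad H\chi=v\equiv\kappa^2\varphi+\varphi''=(2\kappa^2+V)\varphi>0 .$$

Forming $\chi H\psi-\psi H\chi$, we obtain

$$-(\chi^2\theta')'+\chi v\,\theta=\kappa^2\chi\varphi . \tag{18}$$

The quantity $\chi^2\theta'=\chi\psi'-\psi\chi'$ vanishes at $t=0$ and $t=\infty$, because $\chi$ and $\psi$ do. By eq 3, $g=2\kappa^2\int\chi\varphi\,\theta\,dt$. We now integrate eq 18 against $1$ and against $\theta$, and evaluate $\int\chi v\,dt$ with eq 15:

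$$\int\chi v\,\theta\,dt=\frac P2,\qquad\int\chi v\,\theta^2dt\le\frac g2,\qquad\int\chi v\,dt=P+\frac{G_{ph}}2 . \tag{19}$$

The Cauchy-Schwarz inequality with weight $\chi v$, applied to the pairs $(\theta,1)$ and $(\theta,\varphi/v)$, gives

$$\frac{P^2}{2P+G_{ph}}\le g\le2\kappa^4\int\frac{\chi\varphi^2}{v}\,dt . \tag{20}$$

It remains to estimate $P$. Introduce $y=-\varphi'/\varphi$, the variable $z=-2\ln\varphi$, and the normalized average

$$[Q]=\int_0^\infty Q\,e^{-z}dz=\int_0^\infty Q\;2y\varphi^2\,dt .$$

Then

$$[\beta]=G_{ph},\qquad [y]=2\int\varphi'^2dt,\qquad \kappa^2[t]=\tfrac12\kappa^2[1/y]=P .$$

We also define

$$X=\frac{y-\kappa^2/y}{2G_{ph}},\qquad\mu=\frac\kappa{G_{ph}},\qquad W=1+\frac{2P}{G_{ph}} . \tag{21}$$

Eq 15 states that $[X]=1$, and it also gives $W=[y+\kappa^2/y]/2G_{ph}$. By Jensen's inequality,

$$W=\Big[\sqrt{X^2+\mu^2}\,\Big]\ge w\equiv\sqrt{1+\mu^2}. \tag{22}$$

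The left inequality in eq 20 can be written as

$$G(\lambda)\ge\frac{G_{ph}}4\Big(W+2+\frac1W\Big). \tag{23}$$

The right-hand side increases for $W\ge1$. For any distribution of functionalities we thus have $G(\lambda)\ge G_0(\lambda)$, where

$$\boxed{\;G_0(\lambda)=G_{ph}\frac{(1+w)^2}{4w},\qquad w=\sqrt{1+\frac{16\,G_e^2}{\lambda^2G_{ph}^2}} .\;} \tag{24}$$

### C. The uniform tube: an upper bound

We now allow any mixture of three- and four-functional junctions. The right-hand side of eq 20 equals

$$\Big[\frac{\kappa^4t}{2\kappa^2+V}\Big]=\frac P2-\frac{G_{ph}}4+\frac14\Big[\frac{\beta V}{2\kappa^2+V}\Big].$$

The function $V/(2\kappa^2+V)$ is concave in $V$. Jensen's inequality with the weight $\beta/G_{ph}$ therefore gives

$$G(\lambda)\le\frac{G_{ph}}4\Big(W+2+\frac{\bar V}{2\kappa^2+\bar V}\Big),\qquad\bar V=\frac{[\beta V]}{G_{ph}} . \tag{25}$$

**The range of $X$.** A Laplace transform is log-convex, so $y$ decreases from its initial value $y_0=\langle Y\rangle$. Hence $z\le2y_0t$ and $V\le2y_0\beta/z$. Eq 17 implies

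$$\varphi'^2-\kappa^2\varphi^2=\int_t^\infty2yV\varphi^2\,dt' .$$

Consequently $y\ge\kappa$ everywhere and $y_0^2-\kappa^2=[V]$. It follows that

$$0\le X\le\frac{[V]}{2y_0G_{ph}}\le\frac{[\beta/z]}{G_{ph}} .$$

The averages that we need are Frullani integrals:

$$\Big[\frac{1-\varphi^{f-2}}z\Big]=\ln\frac f2,\qquad\Big[\frac{(1-\varphi^{f-2})^2}z\Big]=\ln\frac{f^2}{4(f-1)} .$$

Divided by $1-2/f$ and $(1-2/f)^2$ respectively, both are larger for $f=4$ than for $f=3$. Linearity in the first case, and the triangle inequality in the second, give

$$[\beta/z]\le X_*G_{ph},\qquad[\beta^2/z]\le4\ln(4/3)\,G_{ph}^2,\qquad X_*=2\ln2 .$$

In particular $0\le X\le X_*$.

**The bound on $\bar V$.** At $t=0$, the inequality $X\le X_*$ gives

$$y_0\le G_{ph}\Big(X_*+\sqrt{X_*^2+\mu^2}\Big)\le X_*G_{ph}(1+w).$$

Since $4X_*\ln(4/3)<1.6$, we find $\bar V\le2y_0[\beta^2/z]/G_{ph}\le3.2\,G_{ph}^2(1+w)$. With $\kappa^2=G_{ph}^2(w^2-1)$, the last term in eq 25 is at most $1.6/(w+0.6)$.

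**The bound on $W$.** On $0\le X\le X_*$, the convex function $\sqrt{X^2+\mu^2}$ lies below its chord. Put $r(x)=\sqrt{1+x^2}-x$. Using $[X]=1$, we get

$$W-w\le r(\mu/X_*)-r(\mu)=\int_{\mu/X_*}^{\mu}\frac{dx}{1+x^2+x\sqrt{1+x^2}} . \tag{26}$$

Because $\sqrt{1+x^2}\ge(4+3x)/5$, the denominator is at least $1+0.8x+1.6x^2$, which exceeds $3.3x$. Thus $W-w\le(\ln X_*)/3.3<0.1$.

Inserting both estimates into eq 25 gives

$$G(\lambda)\le\frac{G_{ph}}4\Big(w+2.1+\frac{1.6}{w+0.6}\Big). \tag{27}$$

Relative to eq 24, this reads

$$\frac{G}{G_0}-1\le\frac{0.1\,w+0.6\,(w-1)/(w+0.6)}{(1+w)^2}.$$

The right-hand side is below $1/20$ exactly when $(w^2+1)(w+0.6)-12(w-1)>0$. This polynomial equals $(w-1.75)^2(w+4.1)+0.2875\,w+0.04375$, which is positive. We have proved that

$$\boxed{\;G_0(\lambda)\le G(\lambda)\le1.05\,G_0(\lambda)\;} \tag{28}$$

for every crosslink density, tube strength and stretch.

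The two prefactors in eq 4 always have the same sign. The exact normal tension therefore lies between 1 and 1.05 times the value obtained from $G_0$, in both extension and compression.

### D. Comparison with earlier tube models

#### 1. Elastic properties

We identify the two moduli of the double tube model with $G_{ph}$ and $G_e$, as in Refs. [6,10]. Under strain, $G_e$ in eq 1 is replaced by $G_e/\lambda$. Then

$$G_{DT}=\frac{G_{ph}}4\Big(\zeta+\frac4\zeta\Big),\qquad \zeta=\sqrt{w^2+3}.$$

For $w>1$ we have $2<\zeta<w+1$ and $4/(w+1)<1+1/w$. Hence $G_{DT}<G_0\le G$, so the double tube model always underestimates the modulus of the network it represents.

The table compares the shear moduli in units of $G_{ph}$. The exact range is given by eqs 24 and 27, rounded outwards.

| $G_e/G_{ph}$ | Double tube | Exact solution | Additive rule |
|---|---|---|---|
| 1/4 | 1.01 | 1.03–1.08 | 1.25 |
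| 1/2 | 1.06 | 1.17–1.23 | 1.50 |
| 1 | 1.34 | 1.59–1.65 | 2.00 |
| 2 | 2.18 | 2.54–2.59 | 3.00 |
| 4 | 4.09 | 4.52–4.56 | 5.00 |

For strong entanglement, eq 26 gives $W-w=O(1/\mu)$. Eqs 23 and 25 then sharpen eq 8 to

$$G(1)=G_e+\tfrac12G_{ph}+O(G_{ph}^2/G_e). \tag{29}$$

For weak entanglement, $G_0-G_{ph}\simeq16\,G_e^4/G_{ph}^3$, whereas eq 1 gives $2\,G_e^4/G_{ph}^3$. In this limit the double tube model underestimates the entanglement contribution by a factor of at least eight.

Fluctuations of the tube strength cannot be absorbed into $G_e$. Consider discrete constraints of density $n_e$ and strength $a$, for which $\Psi(t)=n_e(1-e^{-at})$. There is one non-zero eigenvalue $\gamma_p$ per constraint. Since $2\gamma_p-1\le\gamma_p^2\le1$, we have $2P-n_e\le g\le n_e$.

Each $Y$ is at most the inverse distance to the next constraint or junction, whatever the value of $a$. Therefore $P=n_e\langle sa/(sa+Y_1+Y_2)\rangle\to n_e$ as $a\to\infty$, and

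$$G(\lambda)\to G_{ph}+n_e . \tag{30}$$

The same argument gives the modulus $n_e$ without crosslinks. Rigid discrete constraints thus obey the additive rule, although they produce no strain softening. Eq 13 covers all cases between this limit and the uniform tube.

#### 2. The tube diameter

In a uniform tube, the inverse mean square fluctuation of a monomer is $Y_1+Y_2$. Its Laplace transform is $\varphi^2$, so eq 13 determines the entire distribution of local tube diameters. The mean square diameter is

$$d_T^2(\lambda)=\int_0^\infty\varphi^2dt=\frac{W-1}{2G_{ph}(w^2-1)},\qquad w\le W<w+0.1 , \tag{31}$$

where the upper bound on $W$ assumes $f\le4$.

The double tube model writes $d_T^{-4}=4(l_A+\kappa^2)$, with a crosslink potential of fixed strength $l_A=4G_{ph}^2$. For $\kappa\gg G_{ph}$, eqs 26 and 31 instead require $l_A\simeq2\kappa G_{ph}$. The physical reason is that a crosslink ties a chain to other chains, which are themselves held by the tube. Its effective strength therefore depends on both entanglement and strain.

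Replacing $W$ by $w$ is equivalent to imposing

$$l_A=2G_{ph}\sqrt{l_A+\kappa^2}. \tag{32}$$

This is a self-consistent localization condition in the spirit of Deam and Edwards [20]. Together with $P=\kappa^2d_T^2$ and eq 3, it reproduces $G_0$.

#### 3. Microscopic deformations

Consider a random non-reversing path of length $n$, for a general $\Psi$. Let $Y_\rightarrow(x)$ and $Y_\leftarrow(x)$ be the spring constants of the branches ahead of and behind the point $x$. A displacement imposed at $x=0$ decays according to $u'=-Y_\rightarrow u$. Hence

$$\Gamma(0,n)=\frac{\exp\big(-\int_0^nY_\rightarrow dx\big)}{Y_\leftarrow(0)+Y_\rightarrow(0)} .$$

Define $\Phi(n,t)=\langle\exp(-tY_\rightarrow(0)-\int_0^nY_\rightarrow dx)\rangle$. When the path is extended backwards, $Y_\rightarrow$ evolves by eq 11. At rate $c$ it also jumps by the sum of $f-2$ independent side branches. With $\beta$ as in eq 17, this gives

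$$\partial_n\Phi=\partial_t(t\,\partial_t\Phi)-\big(\Psi(st)+\beta\big)\Phi,\qquad\Phi(0,t)=\varphi(t). \tag{33}$$

The branch behind the path is independent of the branch ahead, so eq 5 becomes

$$\langle r^2(n)\rangle=\lambda^2n-2(\lambda^2-1)(1-s\partial_s)\int_0^\infty\varphi\,(\varphi-\Phi)\,dt . \tag{34}$$

The infinite network limit follows from the same clamping and cutting argument as before, now with $R\le n$ and $|s^2\partial_s^2R|\le2n$.

As a check, a uniform tube without crosslinks has $\Phi=e^{-\kappa(t+n)}$. Eq 34 then yields

$$\frac{\langle r^2\rangle-n}{(\lambda^2-1)\,n}=1+\frac12e^{-\kappa n}+\frac32\,\frac{e^{-\kappa n}-1}{\kappa n},$$

which is the scaling function $f_B$ of Ref. [6].

## IV. Conclusion

The tube model on a randomly crosslinked network can be solved without computing the Kirchhoff spectrum and without a second tube. Connectivity, strand polydispersity and local tube strength enter a single differential equation. Its unique solution determines the stress, the monomer fluctuations and, through eq 33, the mean square internal distances. For a uniform tube and three- or four-functional junctions, eq 24 gives the uniaxial stress to within 5%, using the same two parameters as the double tube formula.

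These results are exact within the harmonic tube model for Gaussian chains. Section III also assumes the mean-field ensemble, in which short loops are absent. We have not included sliding along the tube [5], for which there is simulation evidence [21], and we have not averaged the structure factor over the disorder.

The simulations of Ref. [10] found moduli close to the sum of the crosslink and entanglement moduli. With $G_e$ defined as the modulus of an uncrosslinked chain in the same tube, eqs 8 and 28 show that a uniform tube of fixed strength is not additive. Accounting for additivity would therefore require a further ingredient, such as discrete constraints, sliding, or a tube whose strength depends on the crosslinking.
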